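\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\DeclareMathOperator{\Gr}{Gr}
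\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Dynamical degrees and the cohomology of proper schemes]{Dynamical degrees and the cohomology of a self map of a proper scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the eigenvalues of a self map of a proper scheme, on each weight graded piece of its $\ell$-adic cohomology, by its dynamical degrees. We also determine the spectral radius and the largest weight in which it occurs. The proof combines weight complexes with an estimate for valuations.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a surjective self map of a smooth projective variety $X$, with dynamical degrees $\lambda_j(f)$. Over $\C$, the entropy of $f$ is $\log\max_j\lambda_j(f)$ (\cite{Gromov}, \cite{Yomdin}). The spectral radius of $f^*$ is $\lambda_j(f)$ on $H^{2j}(X)$, and is at most $\sqrt{\lambda_j(f)\lambda_{j+1}(f)}$ on $H^{2j+1}(X)$ (\cite{Dinh}). Esnault--Srinivas \cite{ES} began the study of the $\ell$-adic analogue. After work of Truong \cite{Truong1}, Hu \cite{Hu} and Shuddhodan \cite{Shu2}, Xie \cite{Xie} proved these statements on spectral radii in every characteristic.

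These results need $X$ to be smooth and projective. For an arbitrary proper scheme, the best result known to us is due to Shuddhodan (\cite{Shu1}, Theorem 1.1). Let $\lambda_{\rm even}$ and $\lambda_{\rm odd}$ be the spectral radii of $f^*$ on the cohomology of even and odd degree, and let $k_{\rm even}$ and $k_{\rm odd}$ be the largest weights in which they occur. He shows that $\lambda_{\rm even}\ge\lambda_{\rm odd}$, and that $k_{\rm even}\ge k_{\rm odd}$ in case of equality. His method does not determine these numbers, and does not bound the individual cohomology groups in terms of the geometry of $f$. In this article we prove such bounds.

Let $k$ be an algebraically closed field, $\ell$ a prime invertible in $k$, and $\tau:\Q_\ell\hookrightarrow\C$ an embedding. Write $H^i(X)=H^i(X,\Q_\ell)\otimes_\tau\C$, with its weight filtration $W$. For $k=\C$ this is singular cohomology with the weight filtration of its mixed Hodge structure. We write $\rho(\,\cdot\,)$ for the spectral radius of $f^*$.

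For a dominant self map $f$ of a variety of dimension $d$, recall that
\[
\lambda_j(f)=\lim_n\,(f^{n*}H^j\cdot H^{d-j})^{1/n}.
\]
Here $H$ is any big and nef divisor on a projective birational model, and the product is taken on the graph of $f^n$. The sequence $\lambda_0(f),\dots,\lambda_d(f)$ is log-concave (\cite{Truong2}, \cite{Dang}). We put $\lambda_j(f)=0$ for $j>d$, and $\lambda_{j+1/2}(f)=\sqrt{\lambda_j(f)\lambda_{j+1}(f)}$.

If $f$ is any self map of a proper scheme $X$, the closed subsets $f^n(X)$ stabilize to a subset $X_\infty$. Some iterate $f^m$ maps each irreducible component $V$ of $X_\infty$ onto itself. We set
\[
\lambda_t(f)=\max_V\lambda_t(f^m|_V)^{1/m},\qquad t\in\tfrac12\Z_{\ge0}.
\]

\begin{thm}\label{main}
Let $f$ be a self map of a nonempty proper scheme $X$ over $k$.
\begin{enumerate}
\item For all $i,w\geq 0$,
\[
\rho(\Gr^W_wH^i(X))\le\min\{\lambda_{w/2}(f),\ \lambda_{i/2}(f)\}.
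\]
\item If $X$ is projective, or if $\lambda_j(f)>\lambda_{j+1}(f)$, then
\[
\rho(H^{2j}(X))=\rho(\Gr^W_{2j}H^{2j}(X))=\lambda_j(f).
\]
\end{enumerate}
\end{thm}

Thus the spectral radii of a singular projective scheme obey the same laws as those of a smooth one. In particular $\rho(H^{2j+1}(X))^2\le\rho(H^{2j}(X))\,\rho(H^{2j+2}(X))$ for every projective $X$. The hypothesis in (2) cannot be dropped (Example \ref{toric}), but it always holds for the last index at which $\lambda_j(f)$ is maximal. This gives the following sharpening of Shuddhodan's theorem.

\begin{cor}\label{maincor}
With $X$ and $f$ as in Theorem \ref{main}, let $j_0$ be the largest integer at which $\lambda_j(f)$ is maximal.
\begin{enumerate}
\item $\lambda_{\rm even}=\max_j\lambda_j(f)$ and $k_{\rm even}=2j_0$. In particular both are independent of $\ell$ and $\tau$.
\item $\lambda_{\rm odd}\le\max_j\sqrt{\lambda_j(f)\lambda_{j+1}(f)}\le\lambda_{\rm even}$.
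\item If $\lambda_{\rm odd}=\lambda_{\rm even}$, then $k_{\rm odd}<k_{\rm even}$.
\end{enumerate}
\end{cor}

On a singular scheme, classes of the same weight occur in different degrees. They can cancel in every trace formula, even after twisting by Frobenius. We therefore work with the individual terms of a weight complex (\cite{GS}, \cite{Bondarko}). In Section \ref{chain} we represent $f^n$ on such a complex by explicit cycles, whose multiplicities are products of two determinants. Section \ref{valuations} bounds the total contribution of these cycles.

The Frobenius twist in Lemma \ref{frob} is Xie's idea. The estimate of Section \ref{valuations} is modelled on Dinh's use of the Cauchy--Schwarz inequality, on Yomdin's local estimates, and on the real forms of Chambert-Loir--Ducros \cite{CLD}, although it uses none of these theories. The determinantal pull-back on Gysin complexes is classical (see \cite{GN}).

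\section{Degrees associated to a self map}\label{degrees}

Varieties are integral, and Tate twists are trivialized. The letter $C$ denotes a positive constant depending only on data which have been fixed. \emph{Coordinates} on an affine scheme are a finite family of generators of its $k$-algebra of functions. We use de Jong's theorem \cite{dJ}: a proper variety has an alteration by a smooth projective variety on which the preimage of a given proper closed subset is a strict normal crossings (snc) divisor.

Let $F/k$ be a finitely generated field of transcendence degree $e$. For a finite family $\Sigma$ in $F$, let $L_\Sigma$ be the sum of the polar divisors of its members, on a normal projective model on which they are morphisms to $\PP^1$. This divisor is nef. For an $e$-tuple $y$ put $[F:y]=L_{y_1}\cdots L_{y_e}$. This equals $[F:k(y)]$ if $y$ is a transcendence basis, and is zero otherwise. Put
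\[
d_j(F;\Sigma,\Xi)=L_\Sigma^j\cdot L_\Xi^{e-j}=\sum_{y\in\Sigma^j,\ x\in\Xi^{e-j}}[F:y,x].
\]

\begin{lem}\label{basic}
\begin{enumerate}
\item Suppose $y\in F$ is a root of a nonzero polynomial whose coefficients are polynomials of degree at most $c$ in $\Sigma$. Then $cL_\Sigma-L_y$ is linearly equivalent to an effective divisor. Hence replacing $L_y$ by $cL_\Sigma$ does not decrease a product of nef divisors.
\item Let $(z,y)$ be an $e$-tuple in $F$, and $\sV$ a nonempty set of valuations of $F/k$. Suppose that the values $v(z_i)$ are $\Q$-linearly independent and do not depend on $v\in\sV$, and that the $y_i$ have algebraically independent residues in each residue field $\kappa(v)$. Then the value of a polynomial in $z,y$ is the least value of its monomials, $(z,y)$ is a transcendence basis, and
\[
\|\sV\|:=\sum_{v\in\sV}\Big[v(F^*):\sum_i\Z v(z_i)\Big]\,[\kappa(v):k(y)]\le[F:z,y].
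\]
\end{enumerate}
\end{lem}

\begin{proof}
If $a$ is the leading coefficient in (1), then $L_y\le{\rm div}(a)+cL_\Sigma$. In (2), all $v\in\sV$ restrict to the same Gauss valuation of $k(z,y)$, and the bound is the fundamental inequality $\sum e_vf_v\le[F:k(z,y)]$.
\end{proof}

\begin{defn}
Fix varieties $W$ and $X$. Fix a finite family $\Xi$ in $k(W)$ containing a transcendence basis, and a finite cover of $X$ by affine open sets $U$ with coordinates $\Sigma_U$. For a morphism $h:W\to X$ put
\[
\deg_j(h)=\max_U\, d_j(k(W);h^*\Sigma_U,\Xi),
\]
where $U$ runs over the members of the cover which meet $h(W)$. Put $\deg_j(h)=0$ for $j>\dim W$.
\end{defn}

By Lemma \ref{basic}(1), the numbers in this maximum agree up to factors bounded independently of $h$. Changing the fixed choices also changes $\deg_j(h)$ only by such a factor. For a dominant self map $f$ of $X$ we have $\lambda_j(f)=\lim\deg_j(f^n)^{1/n}$.

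\begin{lem}\label{restriction}
Let $f$ be a dominant self map of a variety $X$.
\begin{enumerate}
\item For every $h:W\to X$ we have $\limsup_n\deg_j(f^nh)^{1/n}\le\lambda_j(f)$.
\item If $f$ maps a subvariety $Z\subsetneq X$ dominantly to itself, then $\lambda_t(f|_Z)\le\lambda_{t'}(f)$ for $t'=t,\ t+\frac12,\ t+1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) let $Z$ be the closure of $h(W)$. Take $\Xi$ to consist of coordinates on an affine open subset of $X$ meeting $Z$, together with a transcendence basis of $k(W)/k(Z)$. This reduces (1) to the case $W=Z$.

Let $c$ be the codimension of $Z$. A flag of subvarieties gives a valuation $v$ of $k(X)$ centred at the generic point of $Z$, and functions $z_1,\dots,z_c$ with linearly independent values. For tuples $y$ in $f^{n*}\Sigma_U$ and $x$ in $\Xi$, Lemma \ref{basic}(2) gives $[k(Z):y,x]\le[k(X):z,y,x]$. Hence $\deg_j(f^n|_Z)\le C\deg_j(f^n)$.

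In (2), fix a nonzero function $\psi$ on $U$ vanishing on $Z\cap U$. Then $f^{n*}\psi$ is nonzero and has positive value, so it can replace one of the $z_i$. Hence also $\deg_j(f^n|_Z)\le C\deg_{j+1}(f^n)$. This proves (2) for integral $t,t'$. The other cases follow by taking geometric means and using log-concavity.
\end{proof}

Let $D$ be a smooth projective variety and $T$ a proper scheme. Call a class $\theta\in H^{2e-w}(D)\otimes H^w(T)$ \emph{admissible} if, for every smooth projective $Y\to T$, its pull-back to $D\times Y$ is a $\C$-linear combination of K\"unneth components of algebraic classes.

\begin{lem}\label{frob}
Fix an admissible $\theta$, and affine open sets $U\subset D$, $\sU\subset T$ with coordinates $\Xi$, $\Sigma$. Let $\sigma$ be a smooth projective variety of dimension $e$, with a morphism to $D\times T$ whose image meets $U\times\sU$. Then for all $\nu>0$,
\[
\Big|\int_\sigma\theta\Big|\le C(1+|\log\nu|)^C\sum_j\nu^{w/2-j}\,d_j(k(\sigma);\Sigma,\Xi).
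\]
\end{lem}

\begin{proof}
Fix a smooth projective variety $Y\to T$ and very ample divisors $H_Y,H_D$. We first show that every effective $e$-cycle $Z$ on $D\times Y$ satisfies
\begin{equation}\label{smoothcase}
\Big|\int_Z\theta\Big|\le C(1+|\log\nu|)^C\sum_j\nu^{w/2-j}\,(H_Y^j\cdot H_D^{e-j}\cdot Z).
\end{equation}
Spread out $D$, $Y$, the divisors and the cycles defining $\theta$. Then specialize along a valuation ring of $k$ whose residue field is algebraic over a finite field. Effective cycles specialize to effective cycles with the same cohomology class, so we may assume $k=\overline{\F}_q$, with all the fixed data defined over $\F_q$.

Let $\varphi$ be the product of the identity of $D$ and the Frobenius of $Y$. By \cite{Deligne}, the eigenvalues of $\varphi^*$ on $H^*(D)\otimes H^w(Y)$ have modulus $q^{w/2}$. Thus the K\"unneth projectors are polynomials in $\varphi^*$. It follows that the classes $\theta_m=(\varphi^*)^{-m}\theta$, $m\in\Z$, lie in the span of the algebraic classes, and that $\|\theta_m\|\le C(1+|m|)^Cq^{-mw/2}$.

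For $\theta'$ in that span and $Z'$ effective, Chow's moving lemma gives $|\int_{Z'}\theta'|\le C\|\theta'\|\deg Z'$ (see \cite{Shu2}, Section 2). For every $m\in\Z$ the $\Q$-cycle $\varphi_*^mZ$ is effective, and $\varphi_*^m$ multiplies $H_Y^j\cdot H_D^{e-j}\cdot Z$ by $q^{mj}$. Since $\int_Z\theta=\int_{\varphi^m_*Z}\theta_m$, we obtain (\ref{smoothcase}) by choosing $m$ with $q^{-m}\le\nu<q^{1-m}$.

Now let $T'\subset T$ be a subvariety meeting $\sU$, and take for $Y$ an alteration of $T'$. Over a dense open set $T^\circ\subset T'\cap\sU$, the affine coordinates of $Y$ in the embedding by $H_Y$ are regular. After shrinking $T^\circ$, they satisfy fixed equations as in Lemma \ref{basic}(1), with leading coefficients invertible on $T^\circ$. Suppose the generic point of $\sigma$ maps to $T^\circ$. Apply (\ref{smoothcase}) to a component of $\sigma\times_{T'}Y$ dominating $\sigma$. By Lemma \ref{basic}(1) we may replace $H_Y$ by $CL_\Sigma$, and likewise $H_D$ by $CL_\Xi$. Dividing by the degree of this component over $\sigma$ gives the required bound. By noetherian induction, finitely many sets $T^\circ$ cover $\sU$.
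\end{proof}

\section{An estimate for valuations}\label{valuations}

In this section and the next, $X$ is a proper variety and $s$ is the coordinate on $\PP^1$. A \emph{model} $\sX$ is a blow-up of $X\times\PP^1$ along a subscheme supported in $X\times0$. Its fibre over $0$ is denoted by $\sX_0$. A \emph{chart} of $\sX$ is a principal open subset $\sU$ of a standard affine piece of this blow-up over some $U\times\A^1$, where $U$ belongs to the fixed cover of $X$. Every function on a chart can be written as a quotient of elements of $\sO(U)[s]$, with a denominator which divides a power of $s$ in $\sO(\sU)$.

We fix the following data.
\begin{itemize}
\item A smooth variety $W$ of dimension $N$, an affine open $U_W\subset W$ with coordinates $\Xi$, and functions $t_1,\dots,t_r$ on $U_W$ defining smooth divisors which meet transversally.
\item A chart $\sU$ of a model $\sX$, and functions $z_1,\dots,z_r$ on $\sU$ which divide a power of $s$.
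\item A $j$-tuple $y$ of functions on $\sU$, and an $(N-r-j)$-tuple $x$ in $\Xi$.
\item A common denominator $\delta\in\sO(U)[s]$ of $z$ and $y$, dividing a power of $s$ on $\sU$.
\end{itemize}
The data which vary are a morphism $h:W\to X$, a finite extension $F$ of $F_0=k(W)(s)$, and a real number $\nu>0$. We pull back functions from $\sX$ by $h\times1$, and we put
\[
\Delta=\sum_l\nu^{-l}\deg_l(h).
\]

Call a real valuation $v$ of $F/k$ \emph{good} if it has the following properties: $v(s)=1$; it has a centre on $U_W$ and on $\sU$; all $v(t_i)$ are positive; the numbers $1,v(z_1),\dots,v(z_r)$ are linearly independent over $\Q$; and $y,x$ have algebraically independent residues. For a good $v$, the numbers $v(z_i)$ and $v(\delta)$ lie in $[0,C]$. The next two lemmas use that $h$ is a morphism, and not merely a rational map.

\begin{lem}\label{lipschitz}
Every good valuation satisfies $v(t_i)\le C$.
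\end{lem}

\begin{proof}
Let $\sO$ be the local ring of $W\times\A^1$ at the centre of $v$. Each of the $N+1$ functions $s,z,y,x$ has the form $a/\delta$, where $a,\delta\in\sO$ have value at most $C$. Suppose $v(t_i)>C$. Since $\sO/t_i$ is formally smooth over $k$, it lifts to the $t_i$-adic completion of $\sO$, which maps to the completion $\widehat F_v$. We obtain a $k$-homomorphism $\epsilon:\sO\to\sO/t_i\to\widehat F_v$ with $v(\epsilon(a)-a)\ge v(t_i)$ for all $a\in\sO$.

Each $\epsilon(a)/\epsilon(\delta)$ therefore differs from $a/\delta$ by an element of strictly larger value. By Lemma \ref{basic}(2), the $N+1$ elements $\epsilon(a)/\epsilon(\delta)$ are algebraically independent over $k$. This is impossible, since they lie in a residue field of $\sO/t_i$.
\end{proof}

\begin{lem}\label{count}
Let $\nu\ge1$ and $\epsilon_1,\dots,\epsilon_r\ge1/\nu$. Let $\sV$ be a set of good valuations with the same values $v(z)$, such that $v(t_i)\ge\epsilon_i$ whenever $\epsilon_i>1/\nu$. Then, with $\|\sV\|$ formed relative to $k(s,z,y,x)$,
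\[
\|\sV\|\le C\,[F:F_0]\,\frac{\nu^j\Delta}{\epsilon_1\cdots\epsilon_r}.
\]
\end{lem}

\begin{proof}
By the fundamental inequality we may assume $F=F_0$. Put $K=k(s,z,y,x)$, with its Gauss valuation $v_0$. The space $\prod_{v\in\sV}\widehat F_v$ has finite dimension at least $\|\sV\|$ over $\widehat K$, and $F$ is dense in it. So we can choose $\|\sV\|$ elements $\zeta_b\in F$ which are linearly independent over $\widehat K$ in this space. Clearing denominators, we may assume $\zeta_b\in\sO(U_W)[s]$. By the equivalence of norms there is a number $c$, which may depend on $h$ and $\sV$, such that
\[
\min_{v\in\sV}v\Big(\sum_b a_b\zeta_b\Big)\le\min_bv_0(a_b)+c\qquad(a_b\in K).
\]

Let $m$ be large in terms of all the data. Let $B_m$ be the $k$-span of the products of $\delta^{Nm}\zeta_b$ with the monomials in $s,z,y,x$ in which $s,z,y$ have exponents at most $m$ and $x$ has exponents at most $\nu m$. Then
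\[
\dim B_m\ge\|\sV\|\,m^{N+1}\nu^{N-r-j},
\]
and every nonzero $\phi\in B_m$ satisfies $\min_{v\in\sV}v(\phi)<C_1m$, where $C_1$ depends only on the fixed data. Moreover $B_m$ lies in $R=\sO(U_W\cap h^{-1}U)[s]$, and each $v\in\sV$ is nonnegative on $R$.

For those $i$ with $\epsilon_i>1/\nu$ put $T_i=t_i^{\lceil C_1m/\epsilon_i\rceil}$, and let $\mathfrak q\subset R$ be the ideal they generate. Elements of $\mathfrak q$ have value at least $C_1m$ for every $v\in\sV$, so $B_m$ injects into $R/\mathfrak q$. By transversality, ${\rm gr}_{\mathfrak q}R$ is the polynomial ring over $R/\mathfrak q$ on the $T_i$. Hence the subspaces $B_m\prod T_i^{n_i}$, for $0\le n_i\le\nu\epsilon_i$, form a direct sum. There are at least $\prod_{i=1}^r\nu\epsilon_i$ of them.

The elements of this sum are polynomials of degree at most $Cm$ in $s$ and $h^*\Sigma_U$, and of degree at most $C\nu m$ in $\Xi$. Thus they are sections of a multiple $Cm$ of the nef divisor $L_s+L_{h^*\Sigma_U}+\lceil\nu\rceil L_\Xi$. The top self-intersection of this divisor is at most $C\nu^N\Delta$. Letting $m\to\infty$, the asymptotic Riemann--Roch theorem gives
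\[
\|\sV\|\,\nu^{N-r-j}\prod_i\nu\epsilon_i\le C\nu^N\Delta.\qedhere
\]
\end{proof}

Now let $\sW$ be a smooth variety with function field $F$, on which the given rational maps to $W$ and $\sX$ are morphisms. Suppose that the zero locus of $s$ on $\sW$ is an snc divisor. Consider its strata $\sigma$ of codimension $r+1$ whose generic point maps into $\sU$ and into $\{t_1=\dots=t_r=0\}\subset U_W$, and at whose generic point the $t_i$ are invertible away from $s=0$. If $\ord_0,\dots,\ord_r$ are the orders of vanishing along the branches through $\sigma$, put
\[
J_z(\sigma)=|\det(\ord_bs,\ord_bz_i)|,\quad J_t(\sigma)=|\det(\ord_bs,\ord_bt_i)|,\quad m_\sigma=\prod_b\ord_bs.
\]

\begin{prop}\label{key}
For all $\nu>0$,
\[
\sum_\sigma\frac{J_z(\sigma)J_t(\sigma)}{m_\sigma}\,[k(\sigma):y,x]\le C\,[F:F_0]\,(1+|\log\nu|)^r\min(1,\nu)^{r/2}\,\nu^j\Delta .
\]
\end{prop}

\begin{proof}
Discard the vanishing terms. The monomial valuations at the generic point of $\sigma$ with $v(s)=1$ form an open $r$-simplex. Give it the uniform measure of total mass $[k(\sigma):y,x]/(r!\,m_\sigma)$, and let $\mu$ be the resulting measure on the disjoint union of these simplices. The left hand side is $r!\int J_zJ_t\,d\mu$.

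For almost every $v$, the weights of the $r+1$ branches are linearly independent over $\Q$. Such a $v$ is good and has residue field $k(\sigma)$. In its value group, the values of $s,z$ and of $s,t$ generate subgroups of index $J_z(\sigma)$ and $J_t(\sigma)$.

The map $v\mapsto v(z)$ sends the simplex of $\sigma$ affinely onto a simplex of volume $J_z(\sigma)/(r!\,m_\sigma)$, and similarly for $t$. For a box $\Pi\subset\mathbb R^r$, let $\Omega$ be the set of $v$ with $v(t)\in\Pi$. Changing variables gives
\begin{gather*}
\int_\Omega J_t^2\,d\mu=\int_\Pi\|\{v\in\Omega:v(t)=\xi\}\|\,d\xi,\\
\int_\Omega J_z^2\,d\mu=\int_{[0,C]^r}\|\{v\in\Omega:v(z)=\xi\}\|\,d\xi.
\end{gather*}
The norms are formed relative to $k(s,t,y,x)$ and $k(s,z,y,x)$ respectively. By Lemma \ref{basic}, the two integrands are bounded almost everywhere by
\begin{gather}
[F:s,t,y,x]\le C[F:F_0]\deg_j(h)\le C[F:F_0]\,\nu^j\Delta,\label{tbound}\\
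[F:s,z,y,x]\le C[F:F_0]\deg_{j+r}(h)\le C[F:F_0]\,\nu^{j+r}\Delta.\label{zbound}
\end{gather}

By Lemma \ref{lipschitz}, the box $[0,C]^r$ carries all of $\mu$. For $\nu\le1$ the result now follows from the Cauchy--Schwarz inequality.

For $\nu\ge1$, cover $[0,C]^r$ by at most $C(1+\log\nu)^r$ boxes whose $i$-th side is either $[\epsilon_i,2\epsilon_i]$ with $\epsilon_i>1/\nu$, or $[0,2\epsilon_i]$ with $\epsilon_i=1/\nu$. On each box use (\ref{tbound}), and use Lemma \ref{count} in place of (\ref{zbound}). This gives
\[
\int_\Omega J_t^2\,d\mu\le C[F:F_0]\,\nu^j\Delta\prod_i\epsilon_i,\qquad
\int_\Omega J_z^2\,d\mu\le C[F:F_0]\,\nu^j\Delta\prod_i\epsilon_i^{-1}.
\]
Apply the Cauchy--Schwarz inequality on each box and sum.
\end{proof}

\section{A chain map associated to a self map}\label{chain}

We use Voevodsky's motives over $k$ with rational coefficients, described by h-sheaves, together with their six operations and $\ell$-adic realization (\cite{CD1}, \cite{CD2}). We need the following standard properties.
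\begin{enumerate}
\item[(M1)] A separated scheme $a:T\to{\rm Spec}\,k$ of finite type has a compact motive $M(T)$, dual to $a_*\Q_T$. The functor $M$ is $\A^1$-invariant and satisfies h-descent. If $T'\to T$ is finite, flat and surjective, then $M(T')\to M(T)$ has a section.
\item[(M2)] For smooth projective $Y,Y'$, the group $\Hom(M(Y),M(Y')[m])$ vanishes for $m>0$, and is the group of Chow correspondences for $m=0$.
\item[(M3)] The functor $H^*$ factors through $M$. So does $\CH_j(-)_\Q$ on proper schemes.
\end{enumerate}

A finite closed cover $T=\bigcup T_a$ gives an alternating \v Cech resolution $T^\bullet$ of $T$. Its terms are $T^r=\coprod_{|A|=r+1}T_A$, where $T_A=\bigcap_{a\in A}T_a$ with the reduced structure. The truncations of a resolution form a tower $M_0(T)\to M_1(T)\to\dots\to M(T)$ with cones $M(T^r)[r]$. Put $C^r_w(T)=H^w(T^r)$. A morphism of towers induces a chain map on the complexes $C_w^\bullet$. An snc divisor is always covered by its components.
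\begin{enumerate}
\item[(M4)] For resolutions with smooth projective terms, $H^r(C^\bullet_w(T))=\Gr^W_wH^{w+r}(T)$. Every morphism between the motives of two such schemes comes from a morphism of towers. Two chain maps arising from the same morphism are \emph{weakly homotopic}: in each degree their difference has the form $d\phi+\phi'd$ with $\phi,\phi'$ algebraic correspondences (\cite{Bondarko}, Section 1.3).
\end{enumerate}

\begin{lem}\label{source}
There are an snc divisor $S$ in a smooth projective variety $P$ and a surjective morphism $\pi:S\to X$ such that $M(\pi)$ has a section $\iota:M(X)\to M(S)$.
\end{lem}

\begin{proof}
By Chow's lemma there is a subvariety $\widetilde X\subset X\times\PP^a$ which surjects onto $X$ and embeds in $\PP^a$. Let $J^\circ_m$ be the complement of the zero section in the $m$-fold fibre power, over $X$, of the relative affine cone of $\widetilde X$. The quotient $J_m=J_m^\circ/\G_m$ is closed in $X\times\PP^{m(a+1)-1}$. Its projection to the second factor is injective, hence finite. So $J_m$ is projective.

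We argue as in \cite{MV}, Section 4.2. Suppose that $J_1^\circ$ has a section $e$ after a base change $T\to X$. Over $T$, the inclusion $J^\circ_m\to J^\circ_{m+1}$, $x\mapsto(x,0)$, is $\A^1$-homotopic to $x\mapsto(0,e)$ by $((1-u)x,ue)$. Hence ${\rm hocolim}_m\,M(J_m^\circ\times_XT)\to M(T)$ is an isomorphism. By descent along the h-cover $J_1^\circ\to X$, the same holds for $T=X$. As $M(X)$ is compact, $M(J_m^\circ)\to M(X)$ has a section for some $m$. Therefore so does $M(J_m)\to M(X)$.

Embed $J_m$ as a proper closed subset of a projective space $\PP$. Choose a smooth projective alteration $\varpi:P\to\PP$ with $S=\varpi^{-1}(J_m)$ an snc divisor. Since $P$ and $\PP$ are smooth, the trace splits $\Q_\PP\to\varpi_*\Q_P$. Restrict to $J_m$ by proper base change, push forward to the point, and dualize. This gives a section of $M(S)\to M(J_m)$.
\end{proof}

Let $\sB$ be the Berkovich space of $X$ over $k((s))$. It is a compact Hausdorff space, whose points we write as valuations with $v(s)=1$. Each point has a centre on the special fibre of each model, and each closed point of a special fibre is a centre. The points with centre in a given closed subset form an open set.

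A \emph{partition} on $\sX$ is a finite family of effective $\Q$-Cartier divisors $G_a$ supported in $\sX_0$, such that the functions $u_a(v)=v(G_a)$ on $\sB$ add up to $1$. The supports $\sX_a$ of the $G_a$ form a closed cover of $\sX_0$, which we use to define $C^\bullet_w(\sX_0)$.

\begin{lem}\label{refine}
Given a model with a partition, there are a dominating model $\sX'$ with a partition, and a map $\varrho$ of index sets, with the following property. Each nonempty intersection $\sX'_{A'}$ maps to $\sX_{\varrho(A')}$, and it has a finite flat cover $Z$ such that $Z\to\sX_{\varrho(A')}$ factors through a smooth projective variety.
\end{lem}

\begin{proof}
For $v\in\sB$ let $T_v\subset\sX_0$ be the closure of its centre, and choose a smooth projective alteration $Y_v\to T_v$. By flattening \cite{RG}, there is a proper closed subscheme of $T_v$ over whose blow-up $T'_v$ the strict transform of $Y_v$ is finite and flat. Blow up $\sX$ along the same subscheme. The points of $\sB$ whose centre on this model lies in the strict transform $T'_v$ form an open neighbourhood $\Omega_v$ of $v$.

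Choose $\eta>0$ such that the sets $\{u_a>\eta\}$ cover $\sB$. Remove from $\Omega_v$ those closed sets $\{u_a\ge\eta\}$ which do not contain $v$. Then select a finite cover of $\sB$ by sets $O_{a'}=\Omega_v\cap\{u_a>\eta\}$, indexed by pairs $a'=(v,a)$, and put $\varrho(a')=a$.

The functions $v\mapsto(v(\mathfrak a)-v(\mathfrak b))/m$, with $\mathfrak a,\mathfrak b$ ideals cosupported in $X\times0$, form a dense $\Q$-vector lattice of continuous functions containing the constants (\cite{Gubler}, Theorem 7.12). So there are such functions $\psi_{a'}$ with values in $[0,1]$, vanishing outside $O_{a'}$, whose maximum is $1$. Order the indices, and put $u'_{a'}=\max_{b\le a'}\psi_b-\max_{b<a'}\psi_b$, the empty maximum being $0$. These functions are nonnegative, so we can write each of them with $\mathfrak a\subset\mathfrak b$. They therefore define a partition on a model $\sX'$, which we take to dominate the finitely many blow-ups used above.

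Suppose $\sX'_{A'}\ne\emptyset$, and choose $(v,a)\in A'$. Then $\sX'_{A'}$ maps to $T'_v$. Moreover $\Omega_v$ meets $\{u_b\ge\eta\}$ for each $b\in\varrho(A')$. Thus $u_b(v)\ge\eta$ for these $b$, and $T_v\subset\sX_{\varrho(A')}$. Take for $Z$ the pull-back of the finite flat cover of $T'_v$.
\end{proof}

\begin{lem}\label{target}
With $S$ and $\iota$ as in Lemma \ref{source}, there is a model with a partition such that $M(\sX_0)\to M(X)\xrightarrow{\iota}M(S)$ comes from a morphism of towers. We denote the induced chain map by $\gamma:C_w^\bullet(S)\to C_w^\bullet(\sX_0)$.
\end{lem}

\begin{proof}
A refinement as in Lemma \ref{refine} induces a map of \v Cech resolutions. By (M1) and (M2), it kills every morphism $M(\sX_0^l)\to M(Y)[m]$ with $m>0$ and $Y$ smooth projective. Hence $r+1$ successive refinements kill any morphism $M_r(\sX_0)\to M(Y)[r+1]$, one step of the tower at a time.

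For $r\ge\dim S$ we have $M_r(S)=M(S)$, so the map $M_r(\sX_0)\to M_r(S)$ is given. Suppose we have compatible maps in levels greater than $r$. The obstruction to lifting $M_r(\sX_0)\to M_{r+1}(S)$ to $M_r(S)$ is a morphism to $M(S^{r+1})[r+1]$, and so it vanishes after refining. We conclude by descending induction, completing the squares to maps of cones.
\end{proof}

For the rest of this section, $S=\bigcup D_i$ is any snc divisor in a smooth projective variety $P$ of dimension $N+1$, and $\sX$ is any model with a partition. We write $t_i$ for a local equation of $D_i$. To a morphism $h:S\to X$ we shall attach a chain map $\Psi(h):C^\bullet_w(\sX_0)\to C^\bullet_w(S)$.

The centre of the blow-up $\sX$ pulls back to a closed subscheme of $S\times\PP^1$. Blow up $P\times\PP^1$ along it and apply de Jong's theorem. We get a smooth projective alteration $p:Q\to P\times\PP^1$ such that
\[
p^{-1}(S\times\PP^1\cup P\times0)=\bigcup_bE_b
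\]
is an snc divisor. Call $E_b$ \emph{vertical} if $s$ vanishes on it, and \emph{horizontal} otherwise. In ordering components we put the vertical ones last. The union $E^{\rm hor}$ of the horizontal components maps to the strict transform of $S\times\PP^1$. So $h\times1$ lifts to a morphism $q:E^{\rm hor}\to\sX$.

Let $R=E^{\rm hor}\cap\{s=0\}$. It has two closed covers, by the horizontal and by the vertical $E_b$. Their \v Cech bicomplex is a resolution of $R$ with smooth projective terms. Its term $R^r$ is the disjoint union of the $E_B$, where $|B|=r+2$ and $B$ contains indices of both kinds. We define three maps.

\smallskip
\noindent(a) Choose, for each horizontal $E_b$, a component $D_i$ containing its image in $P$. This gives a map of resolutions over $R\to S$, supported on those $B$ with a single vertical index. It induces $p^\#:C_w^\bullet(S)\to C_w^\bullet(R)$.

\smallskip
\noindent(b) Let $b$ be vertical. At a point of $R\cap E_b$, restrict $q^*G_a$ and $s$ to a horizontal component through this point, and let $u_a(b)$ be the ratio of their multiplicities along $E_b$. Two horizontal components give the same answer, as one sees by restricting to their intersection. So $u_a(b)$ is a nonnegative locally constant function on $R\cap E_b$, and $\sum_au_a(b)=1$.

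Suppose $B$ consists of one horizontal index and a set $B'$ of $r+1$ vertical ones, and let $\sigma$ be a component of $E_B$. For $|A|=r+1$ take the map
\[
(-1)^r\det(u_a(b))_{a\in A,\,b\in B'}\cdot q^*:H^w(\sX_A)\to H^w(\sigma).
\]
This makes sense, because $q(\sigma)\subset\sX_A$ when the determinant is nonzero. For all other $B$ take zero. The exterior powers of a stochastic matrix commute with the simplicial boundary, and $u_a(b)$ does not depend on the horizontal index. So these formulas come from a map of resolutions over $R\to\sX_0$. They define $q^\#:C_w^\bullet(\sX_0)\to C_w^\bullet(R)$.

\smallskip
\noindent(c) For $|I|=r+1$ and $|B|=r+2$ take the map
\[
\det(\ord_bt_i,\ord_bs)_{b\in B,\,i\in I}\cdot p_*:H^w(E_B)\to H^w(D_I).
\]
When the determinant is nonzero, $E_B$ maps to $D_I\times0$, and both have dimension $N-r$. These maps define $p_\#:C_w^\bullet(R)\to C_w^\bullet(S)$.

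\begin{lem}\label{transfer}
The map $p_\#$ is a chain map, and $p_\#p^\#=\deg p$.
\end{lem}

\begin{proof}
Let $\jmath$ be the inclusion of the complement of an snc divisor in a smooth projective variety. The $E_2$-page of its Leray spectral sequence is the Gysin complex of the strata. We have $R^m\jmath_*\Q_\ell=\bigwedge^mR^1\jmath_*\Q_\ell$, and $R^1\jmath_*\Q_\ell$ is generated by the Kummer classes of local equations. So $p$ induces a map of Gysin complexes whose coefficients are the minors of the matrix of multiplicities. Its Poincar\'e dual is a chain map $p_*$ between the complexes of restriction maps on the strata of $Q$ and of $P\times\PP^1$.

Up to a shift, $C_w^\bullet(R)$ is a subcomplex of the source of $p_*$. On this subcomplex, $p_\#$ is the part of $p_*$ with values in the strata $D_I\times0$. The remaining part takes values in the strata $D_I\times\PP^1$ and consists of classes pushed forward from $D_I\times0$. These classes restrict to zero on $D_I\times0$. Hence $p_\#$ is a chain map.

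The component $H^w(D_J)\to H^w(D_I)$ of $p_\#p^\#$ is a combination of correspondences of dimension $\dim D_I$ supported on the diagonal copy of $D_I\cap D_J$. So $p_\#p^\#$ is multiplication by a locally constant function on each $S^r$. On $D_i$ its value is
\begin{equation}\label{degp}
\sum_b\ord_b(t_i)\,[k(E_b):k(D_i)(s)]=\deg p,
\end{equation}
the sum being over the $E_b$ which dominate $D_i\times\PP^1$. Since $p_\#p^\#$ commutes with the differential of $C_0^\bullet(S)$, it has the same value on all strata.
\end{proof}

We put $\Psi(h)=(\deg p)^{-1}p_\#q^\#$, for any choice of $Q$. A linear map $\gamma':C^r_w(S)\to C^r_w(\sX_0)$ corresponds, by Poincar\'e duality, to classes $\theta_{I,A}\in H^{2(N-r)-w}(D_I)\otimes H^w(\sX_A)$. We call $\gamma'$ admissible if these classes are admissible on each component of each $D_I$.

\begin{prop}\label{trace}
Let $f$ be a surjective self map of $X$. Fix $h:S\to X$ and an admissible $\gamma':C^r_w(S)\to C^r_w(\sX_0)$. Then
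\[
\limsup_n|\Tr(\Psi(f^nh)\gamma')|^{1/n}\le\min\{\lambda_{w/2}(f),\ \lambda_{(w+r)/2}(f)\}.
\]
\end{prop}

\begin{proof}
Cover $P$ by finitely many affine open sets on which the $D_i$ are principal. Cover $\sX_0$ by finitely many charts on which a fixed multiple $mG_a$ of each $G_a$ has an equation $z_a$. Fix coordinates on all these sets. The trace equals
\[
\frac1{\deg p}\sum_{I,A,\sigma}\pm\det(u_a(b))\,\det(\ord_bt_i,\ord_bs)\int_\sigma\theta_{I,A},
\]
where $\sigma$ runs over the strata in (b). Assign to each $\sigma$ an open set and a chart containing the images of its generic point. By Lemma \ref{frob}, $|\int_\sigma\theta_{I,A}|$ is at most $C(1+|\log\nu|)^C$ times a sum of terms $\nu^{w/2-j}[k(\sigma):y,x]$. Here $y$ is a $j$-tuple of coordinates on the chart and $x$ is a tuple of coordinates on $P$.

Fix one vertical index $b_*$ of $\sigma$, and write each row $u_a$ as the constant row $u_a(b_*)$ plus a row vanishing at $b_*$. Since $0\le u_a(b_*)\le1$, expanding the determinant gives
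\[
|\det(u_a(b))|\le\sum_{A'\subset A,\ |A'|=r}\big|\det(1,u_a(b))_{a\in A'}\big|=m^{-r}\sum_{A'}\frac{J_z(\sigma)}{m_\sigma},
\]
where $z=(z_a)_{a\in A'}$. Here $J_z$ is computed on the horizontal component $E_{b_0}$ containing $\sigma$.

Suppose $J_z(\sigma)[k(\sigma):y,x]\ne0$. By Lemma \ref{basic}(2), the $N+1$ functions $s,z,y,x$ are algebraically independent on $E_{b_0}$. They come from $p(E_{b_0})$, so $E_{b_0}$ dominates some $D_i\times\PP^1$. The second determinant then vanishes unless $i\in I$. In that case its absolute value is $\ord_{b_0}(t_i)J_t(\sigma)$, with $t=(t_{i'})_{i'\in I\setminus\{i\}}$.

Apply Proposition \ref{key} with $W=D_i$ and $\sW=E_{b_0}$, and sum over $b_0$ using (\ref{degp}). We obtain
\[
|\Tr(\Psi(f^nh)\gamma')|\le C(1+|\log\nu|)^C\min\{\nu^{w/2},\nu^{(w+r)/2}\}\sum_{i,l}\nu^{-l}\deg_l(f^nh|_{D_i}),
\]
with $C$ independent of $n$, $\nu$ and $Q$. Take $\nu=\nu_0^n$ and use Lemma \ref{restriction}(1). The upper limit is then at most $\max_l\nu_0^{t-l}\lambda_l(f)$, for $t=w/2$ and for $t=(w+r)/2$. By log-concavity, the infimum of this over $\nu_0>0$ is $\lambda_t(f)$.
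\end{proof}

\section{Constraints on the eigenvalues}\label{constraints}

We begin with a proper variety $X$ and a surjective self map $f$, and abbreviate $\lambda_t(f)$ to $\lambda_t$. Choose $S,\pi,\iota$ as in Lemma \ref{source}, and put $C_w^\bullet=C_w^\bullet(S)$. The endomorphism $e=\iota\,M(f\pi)$ of $M(S)$ satisfies $e^n=\iota\,M(f^n\pi)$. Lift it to the tower of $S$, and let $\Phi$ be the induced chain map. Since $e$ is the direct sum of $M(f)$ and zero, $\Phi$ has the same nonzero eigenvalues on $H^r(C^\bullet_w)$ as $f^*$ has on $\Gr^W_wH^{w+r}(X)$.

Let $\sA$ be the finite dimensional algebra of chain endomorphisms of $\bigoplus_wC_w^\bullet$ whose components are $\C$-linear combinations of algebraic correspondences of degree zero. Let $\sI\subset\sA$ be the two-sided ideal of those which are weakly homotopic to zero, again with complex coefficients. It acts trivially on $H^r(C_w^\bullet)$.

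\begin{lem}\label{simple}
Let $V$ be a simple $\sA$-module which is killed by $\sI$ and is a subquotient of $C^r_w$. Then the spectral radius of $\Phi$ on $V$ is at most $\min\{\lambda_{w/2},\lambda_{(w+r)/2}\}$. In particular, Theorem \ref{main}(1) holds for $(X,f)$.
\end{lem}

\begin{proof}
Take $\sX$ and $\gamma$ from Lemma \ref{target}, and perform the construction of Section \ref{chain} for $h=f^n\pi$. The chain maps $q^\#\gamma$ and $p^\#\Phi^n$ arise from the same morphism $M(R)\to M(S)\xrightarrow{e^n}M(S)$. By (M2) and (M4) they are algebraic and weakly homotopic. Composing with $p_\#$ and using Lemma \ref{transfer}, we get
\[
\Psi(f^n\pi)\gamma\in\sA,\qquad\Psi(f^n\pi)\gamma\equiv\Phi^n\pmod\sI.
\]

Let $m>0$ be the multiplicity of $V$ in $C^r_w$. By Wedderburn's theorem, some $a\in\sA$ acts as $1/m$ on $V$ and as zero on every other simple module. Then
\[
\Tr(\Phi^n;V)=\Tr(\Psi(f^n\pi)\gamma;V)=\Tr(\Psi(f^n\pi)\gamma a;C^r_w).
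\]
The map $\gamma a$ is admissible by (M2), and it does not depend on $n$. The spectral radius on $V$ is $\limsup|\Tr(\Phi^n;V)|^{1/n}$, so Proposition \ref{trace} gives the bound. For the last assertion, apply it to the composition factors of $H^r(C_w^\bullet)$.
\end{proof}

The variety $X$ need not carry an ample class. To bound the spectral radius from below we use instead a positive cochain which is not closed, and show that its coboundary is negligible.

\begin{prop}\label{lower}
If $\lambda_j>\lambda_{j+1}$, then $\rho(\Gr^W_{2j}H^{2j}(X))\ge\lambda_j$.
\end{prop}

\begin{proof}
Note that $\lambda_{j+1/2}<\lambda_j$. For sequences of numbers, write $a_n\approx b_n$ if $\limsup|a_n-b_n|^{1/n}\le\lambda_{j+1/2}$.

\smallskip
\noindent\emph{Step 1: the cochain.} Apply Lemma \ref{refine} to the trivial partition on $X\times\PP^1$. We obtain a model $\sX$ with a partition, and finite flat covers $Z_a\to\sX_a$ such that $Z_a\to X$ factors through a smooth projective variety $Y_a$. Let $H_a$ be ample on $Y_a$, and let $\alpha_a\in H^{2j}(\sX_a)$ be the trace of the pull-back of $H_a^j$ to $Z_a$. Its pull-back to any smooth projective variety is algebraic. Put $\alpha=(\alpha_a)\in C^0_{2j}(\sX_0)$.

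Let $h:Y\to X$ be a morphism from a smooth projective variety. Let $\sY\subset Y\times\sX$ be the closure of the graph of $h\times1:Y\times\G_m\to\sX$. Define an algebraic class
\[
c(h)=\sum_a{\rm pr}_{Y*}\big(\alpha_a\cap(G_a\cdot[\sY])\big)\in H^{2j}(Y).
\]
For a $j$-dimensional subvariety $Z\subset X$ define
\[
\vol(Z)=\sum_a\int\alpha_a\cap\big(G_a\cdot[\overline{Z\times\G_m}]\big),
\]
the closure being taken in $\sX$, and extend linearly to cycles. Flat base change and the projection formula give three properties.
\begin{enumerate}
\item[(i)] The formation of $c(h)$ commutes with smooth pull-back and with birational push-forward.
\item[(ii)] If $\dim Y=j$, then $\int c(h)=\vol(h_*[Y])$.
\item[(iii)] For any snc divisor $\bigcup D_i$ with a morphism $h$ to $X$, we have $\Psi(h)\alpha=(c(h|_{D_i}))_i$.
\end{enumerate}
For (iii), note that the horizontal cycle $\sum_b\ord_b(t_i)[E_b]$ pushes forward to $\deg(p)[\sY]$, with $Y=D_i$, by (\ref{degp}).

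\smallskip
\noindent\emph{Step 2.} We claim that for every fixed $h:Y\to X$ as above and every $j$-cycle $Z$ on $Y$,
\begin{equation}\label{almost}
c(f^nh)\cdot Z\approx\vol(f^n_*h_*Z).
\end{equation}
We may assume that $Z$ is a subvariety. Embedding an alteration of $Z$ in the product of $Y$ with a projective space and using (i), we may also assume that $Z$ is smooth and $Z\ne Y$.

Blow up $Y\times\PP^1$ along $Z\times0$. The fibre over $0$ is an snc divisor $D_1\cup D_2$ mapping to $Y$. Here $D_1$ is the blow-up of $Y$ along $Z$, $D_2$ is a projective bundle over $Z$, and $D_{12}=D_1\cap D_2$ is the exceptional divisor of $D_1$. The top Chern class $\beta$ of the excess bundle on $D_{12}$ pushes forward to $[Z]$ on $Z$, and to the pull-back of $[Z]$ on $D_1$ (\cite{Fulton1}, Section 6.7).

Form $\Psi_n=\Psi(f^nh)$ for the divisor $D_1\cup D_2$. By (i)--(iii), the difference of the two sides of (\ref{almost}) is, up to sign,
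\[
\int_{D_{12}}\beta\cdot d\Psi_n\alpha=\int_{D_{12}}\beta\cdot\Psi_nd\alpha=\Tr(\Psi_n\gamma'),\qquad\gamma'(\xi)=\Big(\int\beta\cdot\xi\Big)d\alpha .
\]
The map $\gamma'$ is admissible. So (\ref{almost}) follows from Proposition \ref{trace} with $w=2j$ and $r=1$.

\smallskip
\noindent\emph{Step 3: positivity.} Now let $h:Y\to X$ be a smooth projective alteration, and let $Z$ represent $H_Y^{\dim X-j}$ with $H_Y$ ample. Each component of each $G_a\cdot[\sY]$ contributes a nonnegative amount to $c(f^nh)\cdot Z$.

Let $X'\subset\sX_0$ be the component birational to $X\times0$, and choose $a$ with $X'\subset\sX_a$. The strict transform of $Y\times0$ in $\sY$ dominates $X'$. Its coefficient in $G_a\cdot[\sY]$ is the multiplicity of $G_a$ along $X'$, which is positive and independent of $n$. Each component $Z'$ of $Z_a\times_{\sX_a}X'$ is generically finite over $X$, hence over its image in $Y_a$. So $H_a$ is big on $Z'$, and $CH_a-L_{\Sigma_U}$ is linearly equivalent to an effective divisor on a model of $Z'$. This persists under dominant pull-back. Therefore $c(f^nh)\cdot Z\ge C^{-1}\deg_j(f^n)$. By (\ref{almost}), the sequence $a_n=\vol(f^n_*h_*Z)$ satisfies $\limsup|a_n|^{1/n}\ge\lambda_j$.

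\smallskip
\noindent\emph{Step 4: conclusion.} Let $\Theta$ send a $j$-cycle $Z$ on $X$ to the sequence $\vol(f^n_*Z)$ modulo $\approx$. It transforms $f_*$ into the shift of sequences. By (\ref{almost}), $\Theta$ kills the images of numerically trivial cycles on smooth projective varieties over $X$. In particular, by de Jong's theorem, it factors through $\CH_j(X)_\Q$.

The map $\pi_*:\CH_j(S^0)_\Q\to\CH_j(X)_\Q$ is surjective. Writing $N_j$ for rational cycles modulo numerical equivalence, we see that $\Theta\pi_*$ factors through the finite dimensional space
\[
\mathsf N={\rm coker}\big(N_j(S^1)\to N_j(S^0)\big).
\]
The degree zero component $\phi$ of the chosen lift of $e$ satisfies $\pi_*\phi=f_*\pi_*$. So the characteristic polynomial of $\phi$ on $\mathsf N$, applied to the shift, sends $(a_n)$ to a sequence $\approx0$. The series $\sum a_nT^n$ is thus meromorphic for $|T|<1/\lambda_{j+1/2}$, and its poles are inverses of eigenvalues of $\phi$ on $\mathsf N$. By Step 3, one of these eigenvalues has modulus at least $\lambda_j$.

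The dual of $\mathsf N\otimes\C$ is $\ker(N^j(S^0)\to N^j(S^1))\otimes\C$. This is an $\sA$-module killed by $\sI$, and it is a subquotient of $C^0_{2j}$. It has a composition factor $V$ on which $\Phi$ has spectral radius at least $\lambda_j>\lambda_{j+1/2}$. By Lemma \ref{simple}, $V$ does not occur in $C^1_{2j}$. Hence it occurs in $\ker(C^0_{2j}\to C^1_{2j})=H^0(C^\bullet_{2j})$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An iterate of $f$ factors through $X_\infty$ on $X_{\rm red}$. So replacing $X$ by the reduced scheme $X_\infty$ does not change the nonzero eigenvalues. After replacing $f$ by an iterate, we may assume that $f$ maps each irreducible component of $X$ onto itself.

We prove (1) by induction on the dimension and on the number of components. The irreducible case is Lemma \ref{simple}. Otherwise let $V$ be a component, $V'$ the union of the others, and $Z=V\cap V'$. The sequence
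\[
H^{i-1}(Z)\to H^i(X)\to H^i(V)\oplus H^i(V')\to H^i(Z)
\]
is $f^*$-equivariant and remains exact on weight graded pieces. If $Z$ is nonempty, Lemma \ref{restriction}(2) gives
\[
\lambda_{w/2}(f|_Z)\le\lambda_{w/2}(f|_V),\qquad\lambda_{(i-1)/2}(f|_Z)\le\lambda_{i/2}(f|_V).
\]
So (1) follows from the induction hypothesis.

For (2), it remains to show that $\rho(\Gr^W_{2j}H^{2j}(X))\ge\lambda_j(f)$, and we may assume $\lambda_j(f)>0$. Choose $V$ with $\lambda_j(f|_V)=\lambda_j(f)$. If $X$ has an ample class $H$, then $\int_Vf^{n*}H^j\cdot H^{\dim V-j}$ is a matrix coefficient of $f^{n*}$ on $\Gr^W_{2j}H^{2j}(X)$, and the inequality follows.

If instead $\lambda_j(f)>\lambda_{j+1}(f)$, then Proposition \ref{lower} applies to $V$. The cokernel of $\Gr^W_{2j}H^{2j}(X)\to\Gr^W_{2j}H^{2j}(V)$ is a subquotient of $H^{2j}(Z)$. By (1) and Lemma \ref{restriction}(2), its spectral radius is at most $\lambda_{j+1}(f|_V)<\lambda_j(f)$. So an eigenvalue of modulus at least $\lambda_j(f)$ occurs on $\Gr^W_{2j}H^{2j}(X)$.
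\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
We have $\lambda_{j+1/2}(f)\le\sqrt{\lambda_j(f)\lambda_{j+1}(f)}$. Hence $\lambda_t(f)\le\lambda_{j_0}(f)$ for all $t$, with strict inequality when $t>j_0$. Theorem \ref{main}(1) now gives (2) once (1) is known. It also shows that all eigenvalues have modulus at most $\lambda_{j_0}(f)$, and that this modulus can occur on $\Gr^W_wH^i(X)$ only if $w\le2j_0$ and $i\le2j_0$. By Theorem \ref{main}(2) it does occur for $w=i=2j_0$, which proves (1). If it occurs for an odd $i$, then $w\le i<2j_0$, since $H^i(X)$ has weights at most $i$. This proves (3).
\end{proof}

\begin{ex}
For the Frobenius of a proper scheme over $\F_q$, the spectral radius on every nonzero $\Gr^W_wH^i(X)$ is $q^{w/2}=\lambda_{w/2}(f)$. So Theorem \ref{main}(1) is an equality in this case. For the identity of an elliptic curve we have $\lambda_{\rm odd}=\lambda_{\rm even}$, $k_{\rm odd}=1$ and $k_{\rm even}=2$. So Corollary \ref{maincor}(3) cannot be improved.
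\end{ex}

\begin{ex}\label{toric}
There is a complete complex toric threefold $X$ with $H^2(X,\Z)={\rm Pic}(X)=0$ (\cite{Fulton2}, Section 3.4). Its identity map has $\lambda_1=\lambda_2=1$, while $\rho(H^2(X))=0$. Thus Theorem \ref{main}(2) fails for non-projective $X$ if the strict inequality is weakened to $\lambda_j(f)\geq\lambda_{j+1}(f)$.
\end{ex}

\begin{rmk}
Let $f$ be a surjective self map of a proper variety which preserves a dense open set $U$ and its complement. The long exact sequence and Lemma \ref{restriction}(2) show that Theorem \ref{main}(1) also holds for $H^i_c(U)$. Without such a compactification the bound by $\lambda_{i/2}(f)$ is false. Indeed, for the hyperbolic automorphism of $\G_m^2$ considered in \cite{Shu1}, one has $\rho(H^3_c)=\lambda_1(f)>\lambda_{3/2}(f)$.

Two questions are not settled here. We do not know whether the bound by $\lambda_{w/2}(f)$ holds on compactly supported cohomology for every proper self map of a non-proper variety. Nor do we know whether, for proper $X$ and $w<i$, the term $\lambda_{i/2}(f)$ in Theorem \ref{main}(1) can be replaced by $\lambda_{i-w/2}(f)$.
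\end{rmk}

\end{document}
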